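\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\hhf}{\textit{hohh}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\wf}{\ \mathsf{type}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\con}[1]{\mathit{#1}}
\newcommand{\rn}[1]{\textsl{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Eliminating Type Checks from Dependently Typed\\
Logic Programs: Injectivity, Modes and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specifications in the Logical Framework (LF) can be executed by translating
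them into higher-order hereditary Harrop (\hhf) programs in which typing is
enforced by explicit goals. Snow, Baelde and Nadathur showed that such a goal
can be omitted for a variable that occurs as a pattern in the head of its
clause, and Southern and Nadathur extended this to variables reached through
the types of such variables. We prove the correctness of a polynomial-time
translation that omits strictly more. It rests on two observations. Typing can
be recovered from occurrences whose arguments are jointly injective, even if
none of them is a pattern. It can also be recovered from premises that have
already been solved. For well-moded specifications no auxiliary type-checking
goal remains, and derivations can become exponentially shorter. The theorem
also covers queries with unknowns. We then show that the criterion is exact for
a class of variables that includes all first-order ones, and that redundancy is
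undecidable when either restriction defining this class is lifted.
\end{abstract}

\section{Introduction}

Formal systems that are given by inference rules have concise descriptions in
the Logical Framework (LF)~\cite{hhp}. Judgments become dependent types, rules
become constants, and derivations become objects. Looking for an inhabitant of
a type is then a form of logic programming, which the Twelf
system~\cite{twelf} implements directly. Another way to run such a description
is to translate it into the logic of higher-order hereditary Harrop (\hhf)
formulas~\cite{mnps}, on which $\lambda$Prolog is based. The terms of this
logic are only simply typed. Each variable of a translated rule therefore
receives a goal, which we call its \emph{guard}, stating that its value has the
right LF type. Some guards represent the premises of the rule. The others only
check types, and they can dominate the cost of execution. It is natural to ask
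which guards can be removed.

Building on the encoding of Felty and Miller~\cite{fm}, Snow, Baelde and
Nadathur~\cite{sbn} gave a first answer. Their main theorem says that, for a
closed and well-formed query, the translation remains sound and complete when
the guards of \emph{rigid} variables are removed. These variables occur in the
conclusion of a rule, outside the arguments of instantiable variables, applied
to distinct bound variables. Southern and Nadathur~\cite{sn13,sn14} enlarged
this class to that of \emph{strict} variables, which is the strongest criterion
for the translation that we know of. Several questions remained. Both criteria
need an invertible occurrence, and neither is known to be best possible. It was
noticed in~\cite{sbn-red} that solved premises also contain typing information,
but the authors report that they could not use it in the translation. Finally,
the correctness theorem does not cover queries with unknowns; the result
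on such queries in~\cite{sn14} is stated with an incomplete proof.

We address each of these points. We first show that invertibility is not
needed: it suffices that the argument lists of the occurrences of a variable be
\emph{jointly injective}. Thus the occurrence $\lambda w.\,x\,(s\,w)$
guarantees the type of $x$, and so do the two occurrences $x\,z$ and
$x\,(s\,z)$ together, although neither of these does alone. We then let each
type family designate some of its indices as inputs. A goal may assume that its
inputs are well typed, and its solution guarantees that the other indices are.
The resulting translation is sound and complete for every specification and
every choice of inputs (Theorem~\ref{thm:main}). When all indices are inputs,
it removes every guard that rigidity or strictness removes, and in general
more. With other choices it can remove all guards except the premises, and it
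validates the answers to queries with unknowns. We also identify two classes on
which no better criterion exists (Theorems~\ref{thm:plain}
and~\ref{thm:horn}), and show that no computable criterion is exact everywhere
(Theorem~\ref{thm:undec}).

The next two sections describe LF and the form shared by all the translations.
Section~\ref{sec:inj} develops the property of LF on which our criterion
depends, and Section~\ref{sec:modes} presents the translation and its
correctness. Section~\ref{sec:limits} contains the optimality and
undecidability results, and Section~\ref{sec:compare} compares the translation
with its predecessors. We end with related work and open questions. Two
auxiliary proofs appear in the appendix.

\section{Canonical LF over Simply Typed Terms}
\label{sec:lf}

We use the presentation of LF in which only canonical forms exist~\cite{hl}.
Every object symbol $h$, whether constant or variable, has a fixed simple type
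built from one atomic type $\iota$. Neutral terms, objects, types and kinds are
given by
\[
\begin{array}{rclcrcl}
R &::=& h \mid R\,M &\qquad& A &::=& a\,\vec M \mid \Pi z{:}A.\,B\\
M &::=& R \mid \lambda z.\,M && K &::=& \Type \mid \Pi z{:}A.\,K .
\end{array}
\]
A type of the form $a\,\vec M$ is a \emph{base type} with \emph{indices}
$\vec M$, and $P$ and $Q$ range over base types. Put $\phi(P)=\iota$ and
$\phi(\Pi z{:}A.\,B)=\phi(A)\ra\phi(B)$. A symbol declared with type $A$ has
simple type $\phi(A)$. All expressions are required to be simply typed, type
families are fully applied, and a neutral term is an object only at type
$\iota$. Objects are thus exactly the $\beta$-normal, $\eta$-long simply typed
terms, and they need not be well typed in LF. We write $\eta(R)$ for the
$\eta$-long form of $R$, and $h$ for $\eta(h)$ where an object is expected.
Substitution, and the application of one object to another, include
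normalization. Bound variables are renamed apart as needed, and $A\ra B$
abbreviates a vacuous $\Pi$.

A \emph{context} $\Gamma$ is a list of declarations $h:A$ and $a:K$ of distinct
symbols, each of which mentions only earlier symbols. An expression is
\emph{over} $\Gamma$ if its free symbols are declared in $\Gamma$.
Figure~\ref{fig:lf} gives the rules for the judgments $\Gamma\vdash M:A$ and
$\Gamma\vdash A\wf$, whose \emph{subjects} are $M$ and $A$ respectively. The
rules are syntax directed, so they can be inverted. They do not presuppose that
$\Gamma$, or the type in $M:A$, is well formed. We call $\Gamma$ \emph{valid}
if each type it declares, and each domain of a kind it declares, is well formed
in the context that precedes it. A specification is a valid context.

\begin{figure}[t]
\[
\frac{\Gamma,z:A\vdash M:B}{\Gamma\vdash\lambda z.\,M:\Pi z{:}A.\,B}\ \rn{abs}
\qquad
\frac{(h:\Pi\vec z{:}\vec A.\,P)\in\Gamma\qquad
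      \Gamma\vdash M_i:A_i[\vec M/\vec z]\ \text{ for all } i}
     {\Gamma\vdash h\,\vec M:P[\vec M/\vec z]}\ \rn{app}
\]
\[
\frac{\Gamma\vdash A\wf\qquad\Gamma,z:A\vdash B\wf}
     {\Gamma\vdash\Pi z{:}A.\,B\wf}\ \rn{pi}
\]
\[
\frac{(a:\Pi\vec z{:}\vec A.\,\Type)\in\Gamma\qquad
      \Gamma\vdash M_i:A_i[\vec M/\vec z]\ \text{ for all } i}
     {\Gamma\vdash a\,\vec M\wf}\ \rn{base}
\]
\caption{Rules for canonical LF}
\label{fig:lf}
\end{figure}

If $\Gamma$ is valid and $A$ is well formed, then $\Gamma\vdash M:A$ holds
exactly when $M$ is obtained by erasing the annotations on abstractions from a
canonical object of type $A$ in the original system of~\cite{hhp}. This is
Theorem~1 of~\cite{sbn}, since \rn{abs} and \rn{app} are the derivation steps
of the simple translation considered there.

We need the following standard properties. Since we use some of them without
the usual well-formedness assumptions, they are proved in
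Appendix~\ref{app:basic}.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item[(a)] (Locality) Suppose that $\Gamma\vdash J$, that $J$ is over
  $\Gamma'$, and that $\Gamma'$ and $\Gamma$ agree on the symbols free in the
  subject of $J$. Then $\Gamma'\vdash J$.
\item[(b)] (Substitution) Suppose that $\Gamma,\Xi,\Delta\vdash J$ and that
  $\theta$ maps the object variables declared by $\Xi$ to objects over
  $\Gamma$. If $\Gamma\vdash x\theta:B\theta$ for each $(x:B)\in\Xi$ with $x$
  free in the subject of $J$, then $\Gamma,\Delta\theta\vdash J\theta$.
\item[(c)] (Validity) If a derivation in a valid context ends with \rn{app} or
  \rn{base}, then the types $A_i[\vec M/\vec z]$ and, for \rn{app}, the type
  $P[\vec M/\vec z]$ are well formed.
\item[(d)] (Expansion) If $(h:A)\in\Gamma$, then $\Gamma\vdash\eta(h):A$. If
  $(h:\Pi\vec z{:}\vec A.\,T)\in\Gamma$ and $\Gamma\vdash\eta(h\,\vec M):C$,
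  where $\vec M$ and $\vec z$ have equal length, then $C=T[\vec M/\vec z]$.
\end{enumerate}
\end{proposition}

\section{From LF Specifications to Guarded Clauses}
\label{sec:clauses}

The \hhf\ signature for $\Gamma$ contains the object symbols of $\Gamma$. For
each family $a:\Pi\vec z{:}\vec A.\,\Type$ it also contains a predicate $a$
that takes a proof term of type $\iota$ followed by arguments of types
$\phi(A_i)$. The terms that can instantiate a quantifier are, after
normalization, the objects over $\Gamma$.

Clauses and goals are defined by mutual recursion. A \emph{clause for}
$h:\Pi\vec x{:}\vec B.\,a\,\vec N$ is a formula
\begin{equation}\label{eq:clause}
\forall\vec x.\ G_{i_1}\supset\cdots\supset G_{i_r}\supset a\,(h\,\vec x)\,\vec N ,
\end{equation}
where $i_1,\ldots,i_r$ is any selection of indices and $G_i$, the \emph{guard}
of $x_i$, is a goal for $x_i:B_i$. A \emph{goal for}
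$M:\Pi\vec z{:}\vec E.\,a\,\vec N$ is a formula
\begin{equation}\label{eq:goal}
\forall z_1.\ C_1\supset\cdots\supset\forall z_q.\ C_q\supset a\,(M\,\vec z)\,\vec N ,
\end{equation}
where $C_l$ is a clause for $z_l:E_l$. A \emph{translation} of $\Gamma$ is a
program $\cP$ consisting of one clause for each object declaration in $\Gamma$.
The optimized translation of~\cite{sbn} has this form, up to the placement of
quantifiers and of trivial goals.

Derivations of a sequent $\cP\longrightarrow G$ are goal directed~\cite{mnps}.
A universal goal adds a fresh constant to the signature, and an implication
adds its antecedent to the program. An atomic goal is derived by
\emph{backchaining}: one chooses a clause~\eqref{eq:clause} and a substitution
$\theta$ for $\vec x$ that makes its head equal to the goal, and derives
$G_{i_1}\theta,\ldots,G_{i_r}\theta$. Completeness does not depend on which
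guards are kept.

\begin{proposition}\label{prop:complete}
If $\Gamma\vdash M:A$, then $\cP\longrightarrow G$ is derivable for every
translation $\cP$ of $\Gamma$ and every goal $G$ for $M:A$.
\end{proposition}

\begin{proof}
We use induction on the LF derivation. The rule \rn{abs} is matched by the
steps for a universal goal and an implication. The rule \rn{app} is matched by
backchaining on the clause for $h$ with the substitution $[\vec M/\vec z]$.
Each guard then becomes a goal for one of the premises of the rule.
\end{proof}

Soundness depends on how the variables without guards occur.

\begin{definition}
Let $F$ be a set of variables, called \emph{flexible}. A term is flexible if it
is neutral and its head is in $F$. Consider an occurrence, in a type $T$, of a
subterm $x\,N_1\ldots N_n$ of simple type $\iota$ with $x\in F$. Its
\emph{local variables} are those bound above it in $T$ by $\lambda$ or $\Pi$.
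The occurrence is \emph{exposed} if it is not inside an argument of a flexible
variable. It is \emph{usable} if it is exposed and each $N_j$ is $\eta(R_j)$
for a neutral term $R_j$ that is not flexible. It is a \emph{pattern
occurrence} if, in addition, the $R_j$ are distinct local variables.
\end{definition}

For a declaration of type $\Pi\vec x{:}\vec B.\,P$, take $F=\{\vec x\}$. The
rigid variables of~\cite[Lemma~1]{sbn} are those with a pattern occurrence in
$P$. A strict variable of~\cite{sn13,sn14} has a pattern occurrence in $P$ or,
inductively, in the type of another strict variable.

For a clause nested inside a guard, $F$ must also contain the variables of the
enclosing clauses. The translation as printed in~\cite{sbn} restarts with an
empty set at that point, and this needs correction. Consider
\[
c:\Pi f{:}\con{nat}\ra\con{nat}.\
  \bigl((\Pi y{:}\con{nat}.\ p\,(f\,y))\ra p\,z\bigr)\ra r\,f .
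\]
If $f$ is not flexible in the inner clause, then $y$ loses its guard. The goal
for $c\,(\lambda w.z)\,(\lambda h.\,h\,\con{nil}):r\,(\lambda w.z)$ is then
derivable even though $\con{nil}$ is a list. In all comparisons we read the
earlier criteria with this correction.

\section{Recovering Typing from Jointly Injective Occurrences}
\label{sec:inj}

Checking a canonical object amounts to verifying equations between base types,
one for each use of \rn{app}. If several instances of an object are well typed,
then the corresponding instances of these equations hold. The equations
themselves follow if the instantiations, taken together, do not identify
distinct terms. We now make this precise.

Fix variables $\vec y=y_1,\ldots,y_n$ and a disjoint set of local variables. A
\emph{row} is a substitution for $\vec y$ whose range does not mention
$\vec y$. An occurrence $x\,\vec N$ gives the row $[\vec N/\vec y]$.

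\begin{definition}
Rows $\sigma_1,\ldots,\sigma_m$, with $m\geq1$, are \emph{jointly injective}
if any two objects $u$ and $v$ that contain no local variable and satisfy
$u\sigma_k=v\sigma_k$ for all $k$ are equal. An object $N$ is
\emph{transparent} for $\Pi\vec w{:}\vec E.\,Q$ in $\Gamma$ if, whenever
$\Gamma,\Theta\vdash N\,\vec L:P$, we have $P=Q[\vec L/\vec w]$ and
$\Gamma,\Theta\vdash L_i:E_i[\vec L/\vec w]$ for all $i$.
\end{definition}

\begin{lemma}[Reflection]\label{lem:reflect}
Let $B=\Pi\vec y{:}\vec C.\,Q$ and $\lambda\vec y.\,t$ be over $\Gamma$. For
$1\le k\le m$, let $\Delta_k$ declare local variables and let $\sigma_k$ be a
row over $\Gamma,\Delta_k$. Suppose that the rows are jointly injective, that
each $y_j\sigma_k$ is transparent for $C_j\sigma_k$ in $\Gamma,\Delta_k$, and
that $\Gamma,\Delta_k\vdash t\sigma_k:Q\sigma_k$ for all $k$. Then
$\Gamma\vdash\lambda\vec y.\,t:B$.
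\end{lemma}

\begin{proof}
Let $\Gamma_0=\Gamma,\vec y:\vec C$. We show by induction on $u$ that, for all
$\Theta$ and all $u$ and $T$ over $\Gamma_0,\Theta$,
\[
\text{if }\ \Gamma,\Delta_k,\Theta\sigma_k\vdash u\sigma_k:T\sigma_k
\ \text{ for all $k$, then }\ \Gamma_0,\Theta\vdash u:T .
\]
The lemma follows by taking $u=t$, $T=Q$ and $\Theta$ empty, and using
\rn{abs}.

If $u$ is an abstraction, we invert \rn{abs}, extend $\Theta$ and use the
inductive hypothesis. Otherwise $u=h\,\vec L$, where $h$ has some type
$\Pi\vec w{:}\vec E.\,Q'$ in $\Gamma_0,\Theta$. For every $k$ and $i$ we have
\[
T\sigma_k=(Q'[\vec L/\vec w])\sigma_k
\qquad\text{and}\qquad
\Gamma,\Delta_k,\Theta\sigma_k\vdash L_i\sigma_k:(E_i[\vec L/\vec w])\sigma_k .
\]
When $h$ is one of the $y_j$, this is transparency. Otherwise $h$ is also the
head of $u\sigma_k$ and has type $(\Pi\vec w{:}\vec E.\,Q')\sigma_k$ in
$\Gamma,\Delta_k,\Theta\sigma_k$, so it follows by inverting \rn{app}. Joint
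injectivity, applied to each index, gives $T=Q'[\vec L/\vec w]$. The inductive
hypothesis gives $\Gamma_0,\Theta\vdash L_i:E_i[\vec L/\vec w]$, and \rn{app}
completes the derivation.
\end{proof}

We next give a test for joint injectivity. Consider $m\ge1$ rows with
$y_j\sigma_k=\eta(R_{kj})$, where no $R_{kj}$ is flexible. Applying such a row
just replaces each symbol $y_j$ by $R_{kj}$, so it also acts on neutral terms.
We call $(R_{kj})_{k\le m}$ the $j$th \emph{column}. The test asks whether some
column might be assembled from the others, treating flexible subterms as
unknown.

\begin{definition}\label{def:sep}
Let $\approx$ be the least relation on terms such that $U\approx V$ if either
is flexible, $h\approx h$, $R\,M\approx R'\,M'$ if $R\approx R'$ and
$M\approx M'$, and $\lambda w.M\approx\lambda w.M'$ if $M\approx M'$. A tuple
$(U_k)_{k\in I}$ of terms, with $I\subseteq\{1,\ldots,m\}$, is
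\emph{$j$-covered} if one of the following holds.
\begin{enumerate}
\item[(C1)] For some $l\neq j$ we have $U_k\approx R_{kl}$ for all $k\in I$.
\item[(C2)] After the flexible entries are deleted, either no entry remains, or
  the remaining entries are
  \begin{itemize}
  \item all the same symbol, which is not a local variable; or
  \item all applications, and the tuples of their function parts and of their
    arguments are $j$-covered; or
  \item all abstractions over one fresh, non-local variable, and the tuple of
    their bodies is $j$-covered.
  \end{itemize}
\end{enumerate}
The rows are \emph{separating} if there is no $j$ for which the $j$th column is
$j$-covered. A flexible variable is \emph{separated} in a list of types if some
nonempty set of its usable occurrences in that list gives separating rows.
\end{definition}

A $j$-covered tuple remains so when it is restricted to a subset of $I$. It
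therefore suffices to test the set of all usable occurrences. The recursion
visits each position of a column at most once, so the test takes polynomial
time.

A single pattern occurrence is separating. So is $x\,(s\,w)$ with $w$ local,
since the tuple $(w)$ is not covered. So are $x\,z$ and $x\,(s\,z)$ together,
since their column contains a symbol and an application. In contrast, $x\,z$
alone is not separating, and neither is $x\,w\,(s\,w)$.

\begin{lemma}\label{lem:sep}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\theta$ be a substitution for some variables of $F$ whose range
  contains no flexible or local variable. If rows are separating relative to
  $F$, then their $\theta$-instances are separating relative to
  $F\setminus\dom(\theta)$.
\item[(b)] If the rows contain no flexible variable, the following are
  equivalent: (i) they are not separating; (ii) they are not jointly injective;
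  (iii) for some $j$ there is a neutral term $S$, containing neither $y_j$ nor
  a local variable, such that $S\sigma_k=R_{kj}$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A term that is not flexible stays so under $\theta$ and keeps its outermost
constructor; if it is a symbol, it is unchanged. By induction,
$U\theta\approx V\theta$ therefore implies $U\approx V$. We show, by induction
on its size, that a tuple is $j$-covered if its $\theta$-instance is
$j$-covered with respect to the instantiated rows. For (C1) this follows from
the preceding remark. For (C2), the instances of the non-flexible entries are
not deleted, so these entries all have the same one of the three permitted
shapes. The instances of their tuples of parts are restrictions of $j$-covered
tuples, and the inductive hypothesis applies.

(b) Here $\approx$ is equality and no entries are deleted. The clauses of
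Definition~\ref{def:sep} then correspond to the ways of forming a term: a
variable $y_l$ with $l\ne j$, another non-local symbol, an application, or an
abstraction. A tuple indexed by all the rows is thus $j$-covered exactly when
it is $(S\sigma_k)_k$ for a term $S$ that contains neither $y_j$ nor a local
variable. This shows that (i) and (iii) are equivalent. If (iii) holds, then
$\eta(y_j)$ and $\eta(S)$ witness (ii).

Assume (ii). Choose a smallest pair of distinct terms without local variables
that have equal images under every row. They are not both abstractions or both
applications, since two corresponding parts would form a smaller pair. Rows
send abstractions to abstractions and neutral terms to neutral terms. Hence
both terms are neutral and one is a symbol $h$. If $h$ is not among $\vec y$,
the other term has image $h$ and differs from $h$, so it is among $\vec y$. In
either case the pair consists of some $y_j$ and some $S\neq y_j$ with
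$S\sigma_k=R_{kj}$ for all $k$. Finally, $y_j$ does not occur in $S$, for
otherwise $R_{1j}$ would be a proper subterm of itself.
\end{proof}

The next lemma takes the place of the rigidity lemma of~\cite{sbn}. It makes no
assumption about the values of the other variables.

\begin{lemma}\label{lem:occ}
Let $\Gamma$ be valid, let $\Xi=\vec x:\vec B$, and let $\theta$ map $\vec x$
to arbitrary objects over $\Gamma$. Let $\cS$ be a list of types such that
$\Gamma,\Xi\vdash T\wf$ and $\Gamma\vdash T\theta\wf$ for each $T$ in $\cS$.
Take $F=\{\vec x\}$.
\begin{enumerate}
\item If $x_i$ is separated in $\cS$, then $\Gamma\vdash x_i\theta:B_i\theta$.
\item If $x_i$ has a pattern occurrence in $\cS$, then
  $\Gamma\vdash B_i\theta\wf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_i=\Pi\vec y{:}\vec C.\,Q$ and $x_i\theta=\lambda\vec y.\,t$. Consider
an exposed occurrence $x_i\,\vec N$ in some $T$ in $\cS$, and follow the path
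to it through the derivations for $T$ and for $T\theta$. No head above the
occurrence is flexible. The two derivations therefore use the same rules, and
each judgment met in the second is the $\theta$-instance of the one met in the
first. In the second, the context stays valid and objects are checked only
against well-formed types. For \rn{pi} this follows from the first premise, for
\rn{abs} by inverting the formation of the $\Pi$-type, and for \rn{app} and
\rn{base} from Proposition~\ref{prop:basic}(c). We obtain a context $\Delta$,
declaring the local variables, such that
\begin{equation}\label{eq:site}
\Gamma,\Xi,\Delta\vdash N_j:C_j[\vec N/\vec y]\ \text{ for all $j$},
\qquad
\Gamma,\Delta\theta\vdash t\sigma:Q\theta\sigma ,
\end{equation}
where $\sigma=[\vec N\theta/\vec y]$. Moreover, $\Gamma,\Delta\theta$ is valid
and $Q\theta\sigma$ is well formed in it.

For part (1), suppose that the occurrence is usable. Then
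$N_j=\eta(h\,\vec M)$, where $h$ is declared in $\Gamma$ or $\Delta$, say with
type $\Pi\vec z{:}\vec A.\,T'$. Proposition~\ref{prop:basic}(d) gives
$C_j[\vec N/\vec y]=T'[\vec M/\vec z]$, and hence
\[
C_j\theta\sigma=T'\theta[\vec M\theta/\vec z].
\]
In $\Gamma,\Delta\theta$ the symbol $h$ has type
$(\Pi\vec z{:}\vec A.\,T')\theta$, and
$(N_j\theta)\,\vec L=h\,(\vec M\theta)\,\vec L$. Inverting \rn{app} thus shows
that $N_j\theta$ is transparent for $C_j\theta\sigma$. Now take a separating
set of occurrences. Their rows $\sigma$ are jointly injective, by both parts of
Lemma~\ref{lem:sep}. Lemma~\ref{lem:reflect}, applied to $B_i\theta$ and the
judgments on the right of~\eqref{eq:site}, gives the conclusion.

For part (2), let $\vec N$ be distinct local variables $\vec w$. By
\eqref{eq:site} and Proposition~\ref{prop:basic}(d), $\Delta\theta$ declares
$w_j$ with type $C_j\theta[\vec w/\vec y]$. These types and
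$Q\theta[\vec w/\vec y]$ are well formed in $\Gamma,\Delta\theta$. The only
local variables that the type of $w_j$ can contain are $w_1,\ldots,w_{j-1}$,
and those in $Q\theta[\vec w/\vec y]$ are among $\vec w$. By locality, each of
these types is well formed in the corresponding initial part of
$\Gamma,\vec w:\vec C\theta[\vec w/\vec y]$. Repeated use of \rn{pi} now
derives $\Gamma\vdash B_i\theta\wf$.
\end{proof}

\section{A Mode-Directed Translation of LF Specifications}
\label{sec:modes}

Lemma~\ref{lem:occ} applies to any type whose instance is known to be well
formed, and we would like to apply it to the premises of a rule. There is a
danger of circularity here. Once guards have been removed, the derivation of a
premise is meaningful only if its type was well formed to begin with. We avoid
this by dividing the indices of a family into those whose typing is assumed and
those whose typing is guaranteed.

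A \emph{mode} designates an initial segment of the indices of each family $a$
as its \emph{inputs}. If there are $p$ inputs, we regard $a$ as declared
together with an auxiliary family $a^{\inp}$ whose kind keeps the first $p$
domains of the kind of $a$. Define
\[
\inp(\Pi\vec z{:}\vec E.\ a\,M_1\ldots M_r)
  =\Pi\vec z{:}\vec E.\ a^{\inp}\,M_1\ldots M_p .
\]
This operation commutes with substitution. A type $A$ is \emph{ready} in
$\Gamma$ if $\Gamma\vdash\inp(A)\wf$. Every well-formed type is ready. In the
\emph{all-input mode} we identify $\inp(A)$ with $A$; this is the setting
of~\cite{sbn}.

\begin{definition}
Let $D=\Pi\vec x{:}\vec B.\,P$, and take the flexible variables to be
$F\cup\{\vec x\}$. A \emph{plan} for $D$ relative to $F$ is a sequence of the
steps in Figure~\ref{fig:plan}. The steps act on a set $\mathcal K$ of
variables and a list $\cS$ of types. A plan starts with $\mathcal K$ empty and
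$\cS$ containing only $\inp(P)$, and ends with $\mathcal K=\{\vec x\}$.

The clause~\eqref{eq:clause} is \emph{planned} relative to $F$ if
$x_{i_1},\ldots,x_{i_r}$ are the variables called in such a plan and its guards
are planned relative to $F\cup\{\vec x\}$. The goal~\eqref{eq:goal} is planned
relative to $F$ if each $C_l$ is. We omit $F$ when it is empty. A translation
is planned if its clauses are.
\end{definition}

\begin{figure}[t]
\centering
\begin{tabular}{lll}
Step & Condition & Effect\\
\hline
\rn{infer} $x_i$ & $x_i$ is separated in $\cS$ & add $x_i$ to $\mathcal K$\\
\rn{open} $x_i$ & $x_i$ has a pattern occurrence in $\cS$ & add $B_i$ to $\cS$\\
\rn{call} $x_i$ & each $x_l$ free in $\inp(B_i)$ is in $\mathcal K$
  & add $x_i$ to $\mathcal K$ and $B_i$ to $\cS$
\end{tabular}
\caption{The steps of a plan. Only \rn{call} produces a guard.}
\label{fig:plan}
\end{figure}

Plans always exist, because the first variable outside $\mathcal K$ can always
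be called. Say that $x_i$ is a \emph{premise variable} if it occurs neither in
$P$ nor in any $B_l$. The \emph{standard plan} repeats the following until
$\mathcal K$ is complete. It performs all available \rn{infer} and \rn{open}
steps that it has not yet performed. It then calls the first callable premise
variable outside $\mathcal K$, or, if there is none, the first variable outside
$\mathcal K$. Using this plan everywhere gives the \emph{standard translation}.
It is computable in polynomial time, since each step is performed at most once
for each variable.

Plans for nested clauses are made before the enclosing variables have values.
We must check that they survive instantiation.

\begin{lemma}\label{lem:stable}
Let $\theta$ be a substitution for some variables of $F$ whose range contains
no variable of $F$. If $G$ is a goal for $M:A$ that is planned relative to $F$,
then $G\theta$ is a goal for $M\theta:A\theta$ that is planned relative to
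$F\setminus\dom(\theta)$. The same holds for clauses for $h:D$ with
$h\notin F$.
\end{lemma}

\begin{proof}
Bound variables are chosen apart from $\theta$. By induction on the formula, it
suffices to show that a plan for $D$ is also a plan for $D\theta$. After the
same steps, $\mathcal K$ is the same and $\cS$ is replaced by $\cS\theta$. No
head above an exposed occurrence of $x_i$ is changed by $\theta$, and neither
are the heads of the arguments of a usable one. Usable occurrences and pattern
occurrences are therefore preserved. Separation is preserved by
Lemma~\ref{lem:sep}(a). Finally, any $x_l$ that is free in $\inp(B_i\theta)$ is
free in $\inp(B_i)$.
\end{proof}

\begin{theorem}[Correctness of planned translations]\label{thm:main}
Let $\Gamma$ be valid, fix any mode, and let $\cP$ be a planned translation of
$\Gamma$. Let $A$ be a type over $\Gamma$ that is ready, let $M$ be any object
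over $\Gamma$ of simple type $\phi(A)$, and let $G$ be a planned goal for
$M:A$. Then $\cP\longrightarrow G$ is derivable if and only if
$\Gamma\vdash A\wf$ and $\Gamma\vdash M:A$.
\end{theorem}

\begin{proof}
Completeness is Proposition~\ref{prop:complete}. We prove soundness by
induction on the derivation of $\cP\longrightarrow G$, for all $\Gamma$, $\cP$,
$A$ and $M$.

\medskip\noindent
Suppose that $A=\Pi z{:}E.\,A'$ and $M=\lambda z.\,M'$. Then $G$ is
$\forall z.\,C\supset G'$, where $C$ is a planned clause for $z:E$ and $G'$ is
a planned goal for $M':A'$. There is a shorter derivation of
$\cP,C\longrightarrow G'$. As $A$ is ready, $\Gamma,z:E$ is valid and $A'$ is
ready in it. The inductive hypothesis and the rules \rn{pi} and \rn{abs} give
the conclusion.

\medskip\noindent
Suppose that $A$ is a base type. The derivation backchains with some $\theta$
on the clause for a declaration $h:\Pi\vec x{:}\vec B.\,P$ of $\Gamma$, so
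$M=h\,(\vec x\theta)$ and $A=P\theta$. Put $\Xi=\vec x:\vec B$. Since $\Gamma$
is valid, $P$ and all the $B_i$ are well formed in $\Gamma,\Xi$. We show that
two properties hold throughout the plan of this clause:
\begin{enumerate}
\item[(I1)] $\Gamma\vdash x_i\theta:B_i\theta$ for each $x_i\in\mathcal K$;
\item[(I2)] $\Gamma,\Xi\vdash T\wf$ and $\Gamma\vdash T\theta\wf$ for each $T$
  in $\cS$.
\end{enumerate}
They hold initially because $\inp(P)\theta=\inp(A)$ and $A$ is ready. The steps
\rn{infer} and \rn{open} preserve them by parts (1) and (2) of
Lemma~\ref{lem:occ}.

Consider a step \rn{call} $x_i$. All variables of $\Xi$ that are free in
$\inp(B_i)$ are in $\mathcal K$. By (I1) and Proposition~\ref{prop:basic}(b),
$B_i\theta$ is ready. By Lemma~\ref{lem:stable}, $G_i\theta$ is a planned goal
for $x_i\theta:B_i\theta$, and it has a shorter derivation. The inductive
hypothesis yields $\Gamma\vdash x_i\theta:B_i\theta$ and
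$\Gamma\vdash B_i\theta\wf$, which are the new instances of (I1) and (I2).

At the end of the plan, (I1) supplies every premise of \rn{app}. Hence
$\Gamma\vdash M:A$, and $\Gamma\vdash A\wf$ follows from
Proposition~\ref{prop:basic}(c).
\end{proof}

Because the theorem assumes only readiness, the indices that are not inputs may
be left for proof search to find. The values found need no further checking.

\begin{corollary}[Queries with unknowns]\label{cor:open}
Let $\Gamma$ and $\cP$ be as in Theorem~\ref{thm:main}, and let
$\Gamma,\vec X:\vec B\vdash A\wf$. Suppose that each $X_i$ is separated in $A$,
with $\vec X$ flexible, and does not occur in $\inp(A)$. Let $Y$ be fresh, and
let $G$ be a goal for $Y:A$ that is planned relative to $\{Y,\vec X\}$. For
every $\theta$ that maps $Y$ and $\vec X$ to objects over $\Gamma$, the sequent
$\cP\longrightarrow G\theta$ is derivable if and only if
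\[
\Gamma\vdash X_i\theta:B_i\theta\ \text{ for all } i
\qquad\text{and}\qquad\Gamma\vdash Y\theta:A\theta .
\]
\end{corollary}

\begin{proof}
We have $\inp(A\theta)=\inp(A)$, so $A\theta$ is ready by locality. The goal
$G\theta$ is planned by Lemma~\ref{lem:stable}. If it is derivable,
Theorem~\ref{thm:main} shows that $A\theta$ is well formed and that $Y\theta$
has this type. Lemma~\ref{lem:occ}(1) then gives the types of the $X_i\theta$.
The converse is Proposition~\ref{prop:complete}.
\end{proof}

If $A$ is a base type whose family has no inputs, the condition on $\inp(A)$ is
vacuous, and unknowns may appear in any index.

\section{The Limits of Guard Elimination}
\label{sec:limits}

We now ask whether further guards could be removed. A specification may be
extended after it has been translated, so we require a clause to remain correct
in every extension. The clauses produced by rigidity, by strictness and by
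plans all have this property. We begin with the all-input mode.

\begin{definition}
Let $D=\Pi\vec x{:}\vec B.\,P$ be well formed in a valid context $\Gamma$, and
take $F=\{\vec x\}$. The variable $x_i$ is \emph{redundant} if the following
holds for every valid extension $\Gamma'$ of $\Gamma$ and every $\theta$ that
maps $\vec x$ to objects over $\Gamma'$: if $\Gamma'\vdash P\theta\wf$ and
$\Gamma'\vdash x_l\theta:B_l\theta$ for all $l<i$, then
$\Gamma'\vdash x_i\theta:B_i\theta$.

The variable $x_i$ is \emph{plain} if every argument of every exposed
occurrence of $x_i$ in $P$ contains no variable of $\vec x$ and has the form
$\eta(R)$ for a neutral term $R$.
\end{definition}

The second condition in the definition of plainness is automatic for arguments
of base type. Every variable of base type is plain, as is every variable
without exposed occurrences. Plainness does not restrict the other variables of
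$D$, or the occurrences of $x_i$ that are not exposed.

The next lemma turns a failure of joint injectivity into an ill-typed
instance. For a family $a:\Pi\vec z{:}\vec A.\,\Type$, we write $\con{any}_a$
for a new constant of type $\Pi\vec z{:}\vec A.\,a\,\vec z$.

\begin{lemma}\label{lem:collide}
Let $\Gamma$ and $D$ be as above, with $B_i=\Pi\vec y{:}\vec C.\,Q$. Write
$\vec x':\vec B'$ for the declarations of $x_1,\ldots,x_{i-1}$. Suppose that
the rows $\sigma_1,\ldots,\sigma_m$ ($m\ge0$) of all the exposed occurrences of
$x_i$ in $P$ contain no variable of $\vec x$. Let $u\neq v$ be objects of the
same simple type, with free symbols in $\Gamma$ and $\vec y$, such that
$u\sigma_k=v\sigma_k$ for all $k$. Suppose also that $u$ has a well-formed type
$U$ in $\Gamma,\vec x':\vec B',\vec y:\vec C$. Then there are a valid extension
$\Gamma'$, containing $\con{any}_a$ for each family $a$, and a substitution
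$\theta$ such that
\begin{enumerate}
\item $\Gamma'\vdash P\theta\wf$;
\item $\Gamma'\vdash x_l\theta:B_l\theta$ holds for $l<i$ and fails for $l=i$;
\item if $l\neq i$ and $B_l=\Pi\vec z{:}\vec E.\,a\,\vec L$, then
  $x_l\theta=\lambda\vec z.\,\con{any}_a\,(\vec L\theta)$.
\end{enumerate}
In particular, $x_i$ is not redundant.
\end{lemma}

\begin{proof}
Extend $\Gamma$ with
\begin{align*}
\con{is}&:\Pi\vec x'{:}\vec B'.\,\Pi\vec y{:}\vec C.\ U\ra\Type,\\
\con{mk}&:\Pi\vec x'{:}\vec B'.\,\Pi\vec y{:}\vec C.\
          \con{is}\,\vec x'\,\vec y\,u\ra Q,
\end{align*}
and then with $\con{any}_a$ for every family $a$, including $\con{is}$. The
result $\Gamma'$ is valid. For $s\in\{u,v\}$, define $x_l\theta_s$ by recursion
on $l$. For $l\ne i$ use the equation in (3), and put
\[
x_i\theta_s=\lambda\vec y.\ \con{mk}\,(\vec x'\theta_s)\,\vec y\,
   \bigl(\con{any}_{\con{is}}\,(\vec x'\theta_s)\,\vec y\,s\bigr).
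\]
The two substitutions agree on $\vec x'$. By induction on $l$ and
Proposition~\ref{prop:basic}(b,d), each $B_l\theta_u$ is well formed and
$x_l\theta_u$ has this type. Hence $P\theta_u$ is well formed. On the other
hand, $x_i\theta_v$ does not have type $B_i\theta_v$. The type of the last
argument of $\con{mk}$ has $v$ as its final index, where $u$ is required. We
may therefore take $\theta=\theta_v$, provided that $P\theta_u=P\theta_v$.

To prove this equation, consider a judgment
$\Gamma,\vec x:\vec B,\Delta\vdash M:T$ in the derivation for $P$, where $M$ is
not inside an argument of a variable of $\vec x$. We show by induction on $M$
that if $\theta_u$ and $\theta_v$ agree on $\Delta$ and on $T$, then they agree
on $M$.
\begin{itemize}
\item If $M$ is an abstraction, they agree on the extended context and on the
  type of the body, and the inductive hypothesis applies.
\item If $M=h\,\vec M$ with $h$ not among $\vec x$, they agree on the type of
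  $h$. The type against which $M_j$ is checked is determined by that type and
  by $M_1,\ldots,M_{j-1}$. We can thus apply the inductive hypothesis to the
  arguments from left to right.
\item If $M=x_l\,\vec N$ with $l\neq i$, then $M\theta_s$ is $\con{any}_a$
  applied to the indices of $T\theta_s$. These do not depend on $s$.
\item If $M=x_i\,\vec N$, then $\vec N$ is unchanged by $\theta_s$ and
  $[\vec N/\vec y]$ is some $\sigma_k$. So $M\theta_s$ depends on $s$ only
  through $s\sigma_k$, and $u\sigma_k=v\sigma_k$.
\end{itemize}
The argument of the second case, applied to the indices of $P$, gives
$P\theta_u=P\theta_v$.
\end{proof}

\begin{theorem}[Optimality for plain variables]\label{thm:plain}
Let $c:\Pi\vec x{:}\vec B.\,P$ belong to a valid context $\Gamma$, and let
$x_i$ be plain. Then $x_i$ is redundant if and only if it is separated in $P$.

If it is not separated, there are a valid extension $\Gamma'$, a well-formed
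base type $A$ and an object $M$ that does not have type $A$, with the following
property. The goal for $M:A$ is derivable from every translation of $\Gamma'$
that omits the guard of $x_i$ in the clause for $c$ and omits the guards of the
rigid variables of the new declarations.
\end{theorem}

\begin{proof}
A separated variable is redundant by Lemma~\ref{lem:occ}(1). Suppose that $x_i$
is not separated. If it has no exposed occurrence, add to $\Gamma$ a new type
$U$ with two constants $u$ and $v$. Otherwise all its exposed occurrences are
usable, and Lemma~\ref{lem:sep}(b) provides $j$ and $S$. Take $u=\eta(y_j)$,
$v=\eta(S)$ and $U=C_j$. Every free symbol of $S$ outside $\vec y$ occurs in
$R_{1j}$ and is not local, so it belongs to $\Gamma$. In both cases
Lemma~\ref{lem:collide} applies, and $x_i$ is not redundant.

With $\Gamma'$ and $\theta$ from that lemma, put $A=P\theta$ and
$M=c\,(\vec x\theta)$. By (1), $A$ is well formed, and by (2), $M$ does not
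have type $A$. All variables in the type of $\con{any}_a$ are rigid, so the
translation contains the fact
$\forall\vec z.\ a\,(\con{any}_a\,\vec z)\,\vec z$. Backchain on the clause for
$c$ with $\theta$. By (3), each remaining guard reduces to an instance of one
of these facts.
\end{proof}

Thus no sound translation that treats each declaration independently of later
ones, and that omits at least the guards omitted in~\cite{sbn}, can improve on
separation at a plain variable. Other modes escape this bound because they may
keep guards for rigid variables that occur outside the inputs. For first-order
declarations, plans are exact in every mode.

\begin{theorem}[Optimality for first-order declarations]\label{thm:horn}
Fix a mode. Let $c:\Pi\vec x{:}\vec B.\,P$ belong to a valid context $\Gamma$,
with all $B_i$ base types, and let $H\subseteq\{\vec x\}$. For a valid
extension $\Gamma'$, let $\cP_H$ be its standard translation with the clause
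for $c$ changed to have exactly the guards of $H$. The conclusion of
Theorem~\ref{thm:main} holds for $\cP_H$ in every such extension if and only if
some plan for the type of $c$ calls only variables in $H$.
\end{theorem}

\begin{proof}
Given such a plan, append calls of the other members of $H$. The order and
repetition of guards do not affect derivability, so Theorem~\ref{thm:main}
applies.

Suppose that there is no such plan. Perform all possible steps, calling only
variables in $H$, and let $\mathcal K\neq\{\vec x\}$ and $\cS$ be the result.
The variables $\vec x$ take no arguments, so all their occurrences are pattern
occurrences. Hence each $x_l$ that occurs in $\cS$ is in $\mathcal K$, and the
type of each variable in $\mathcal K$ is in $\cS$. It follows that $\inp(P)$
and the types of the variables in $\mathcal K$ mention no variable of $\vec x$
outside $\mathcal K$.

Add new types $e$ and $e'$ and a constant $d:e'$, and let $t$ be a variable of
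type $e$. For $l=1,2,\ldots$, declare a constant $g_l$ and define $x_l\theta$
by
\[
\begin{array}{lll}
g_l:B_l\theta, & x_l\theta=g_l & \text{if } x_l\in\mathcal K,\\
g_l:\Pi t{:}e.\,B_l\theta,\quad & x_l\theta=g_l\,t\quad
   & \text{if } x_l\notin\mathcal K .
\end{array}
\]
By Proposition~\ref{prop:basic}(b), the extension is valid. Let $\theta'$ be
$\theta$ with $d$ in place of $t$. The two substitutions agree on $\mathcal K$,
so $P\theta'$ is ready. The object $c\,(\vec x\theta')$ has no type, since one
of its arguments is of the form $g_l\,d$.

Nevertheless, the $\theta'$-instance of the guard of each $x_l\in H$ is
derivable. If $x_l\in\mathcal K$, it is the clause for $g_l$. Otherwise $x_l$
could not be called, so $\inp(B_l)$ contains a variable of $\vec x$ outside
$\mathcal K$, and $t$ occurs in $\inp(B_l\theta)$. The standard clause for
$g_l$ then has no guard, and the required goal is its instance at $d$. Thus
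$\cP_H$ derives the goal for $c\,(\vec x\theta'):P\theta'$.
\end{proof}

Plainness imposes two conditions on arguments. If either is dropped, no exact
test exists. We use the theorem of Levy and Veanes~\cite{lv} that second-order
unification is undecidable even when there is just one second-order variable
and it is unary, first-order variables being allowed. We also use the following
known fact. Appendix~\ref{app:pcp} proves it in the form needed here, by the
construction of Cassaigne, Harju and Karhum\"aki~\cite{chk}.

\begin{proposition}\label{prop:pcp}
Given two morphisms $g_1$ and $g_2$ between finitely generated free monoids,
each sending letters to nonempty words, it is undecidable whether there are
words $\alpha\neq\beta$ with $g_1(\alpha)=g_1(\beta)$ and
$g_2(\alpha)=g_2(\beta)$.
\end{proposition}

\begin{theorem}\label{thm:undec}
Redundancy of a variable $x$ is undecidable in each of the following cases,
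where $e$ is a family without indices.
\begin{enumerate}
\item $x$ has type $e\ra e\ra e$, all other variables have type $e$, and the
  arguments of $x$ are first-order terms in those variables.
\item $x$ is the only variable, it has type $(e\ra e)\ra\cdots\ra(e\ra e)\ra e$,
  and it has exactly two occurrences, both exposed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a unification problem with a single unary second-order variable $f$.
Name each subterm $f(s)$ by a fresh first-order variable, innermost first. Solve
the equations that no longer contain $f$ by first-order unification, and apply
the most general unifier to the rest. Either this shows the problem to be
unsolvable, or it leaves equations $f(s_k)=r_k$ with $s_k$ and $r_k$
first-order. Add $f(c)=w$ and $f(c')=w'$, for two new constants $c,c'$ and two
new variables $w,w'$. None of these changes affects solvability. Declare the
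function symbols over $e$, and let $p$ be a family with $m$ indices of type
$e$, one for each equation. With $\vec w$ listing all the first-order
variables, consider
\[
\Pi\vec w{:}e.\ \Pi x{:}e\ra e\ra e.\ \ p\,(x\,s_1\,r_1)\ldots(x\,s_m\,r_m).
\]
We claim that the problem is solvable exactly when $x$ is not redundant.

Take a ground solution, with $\lambda y_1.\,t$ as the value of $f$. Instantiate
$\vec w$ by this solution, and apply Lemma~\ref{lem:collide} to the resulting
type with $u=y_2$, $v=t$ and $U=e$. The value it provides for $x$, together
with those of $\vec w$, refutes redundancy.

Conversely, let $\Gamma'$ and $\theta$ refute redundancy. The objects
$s_k\theta$ and $r_k\theta$ have type $e$. They are transparent for $e$, since
\rn{app} assigns at most one type to an object. By Lemma~\ref{lem:reflect}, the
rows $[s_k\theta/y_1,r_k\theta/y_2]$ are not jointly injective. Take $j$ and
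$S$ from Lemma~\ref{lem:sep}(b). If $j=1$, then $S$ has both $c$ and $c'$ among
its images, so $S=y_2$. The two columns are then equal, and we may take $j=2$
and $S=y_1$ instead. Hence $S[s_k\theta/y_1]=r_k\theta$ for all $k$. In $S$ and
$\vec w\theta$, replace by $c$ every maximal subterm whose head is neither
$y_1$ nor a function symbol of the problem. This operation commutes with the
function symbols and with substitution for $y_1$, so it produces a solution.

(2) Let $g_1$ and $g_2$ be as in Proposition~\ref{prop:pcp}, from words over
$y_1,\ldots,y_n$ to words over $b_1,\ldots,b_q$. Regard all these letters as
variables of type $e\ra e$. For a word $\gamma=h_1\cdots h_r$, write
$\gamma(M)$ for $h_1(\cdots(h_r\,M))$ and $\widehat\gamma$ for
$\lambda w.\,\gamma(w)$. With $p$ a family of the appropriate kind, consider
the type that binds $x$ and has the target $p\,M_1\,M_2$, where
\[
M_k=\lambda b_1\ldots\lambda b_q.\ x\ \widehat{g_k(y_1)}\ldots\widehat{g_k(y_n)} .
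\]
If distinct words $\alpha$ and $\beta$ have equal images under both morphisms,
then $x$ is not redundant, by Lemma~\ref{lem:collide} with
$u=\widehat\alpha$, $v=\widehat\beta$ and $U=e\ra e$.

Suppose that there are no such words. An object of type $\iota$ without local
variables is uniquely $\alpha(h\,\vec L)$, where $\alpha$ is a word over
$\vec y$ and $h$ is among neither $\vec y$ nor $\vec b$. Its image under the
$k$th row is $g_k(\alpha)(h\,(\vec L\sigma_k))$. The two images determine $h$,
the images of $\vec L$, and the words $g_1(\alpha)$ and $g_2(\alpha)$. They
therefore determine $\alpha$ as well. By induction on objects, the rows are
jointly injective. For a nonempty word $\gamma$ over $\vec b$, inversion of
\rn{app} shows that $\widehat\gamma$ is transparent for $e\ra e$. So $x$ is
redundant by Lemma~\ref{lem:reflect}.
\end{proof}

\section{Comparisons with Earlier Translations}
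\label{sec:compare}

In the all-input mode, the standard plan opens and infers every strict
variable, and hence every rigid one, before making any call.
Theorem~\ref{thm:main} therefore contains the correctness of removing the
guards of rigid and strict variables. The inclusion is proper. In each of
\[
\Pi x{:}\con{nat}\ra\con{nat}.\ p\,(\lambda w.\,x\,(s\,w))
\qquad\text{and}\qquad
\Pi x{:}\con{nat}\ra\con{nat}.\ q\,(x\,z)\,(x\,(s\,z))
\]
the variable $x$ is separated but not strict.

Other modes can give larger savings. Call a type \emph{well moded} if it has a
plan that calls only premise variables. No step of a plan disables another, so
the standard plan then also calls only premise variables. The guards of the
resulting clause are exactly the premises of the rule. For example, consider
the evaluation of applications in Mini-ML:
\[
\begin{array}{l}
\con{evApp}:\Pi E_1,E_2{:}\con{exp}.\ \Pi E{:}\con{exp}\ra\con{exp}.\
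            \Pi V_2,V{:}\con{exp}.\\
\qquad\con{eval}\,E_1\,(\con{lam}\,E)\ra\con{eval}\,E_2\,V_2\ra
      \con{eval}\,(E\,V_2)\,V\ra\con{eval}\,(\con{app}\,E_1\,E_2)\,V .
\end{array}
\]
Neither $E$ nor $V_2$ is strict, so the earlier translations traverse the
function body and the argument value at every application. Make the first index
of $\con{eval}$ its only input. Then $E_1$ and $E_2$ are inferred from the
conclusion, and $E$, $V_2$ and $V$ from the three premises in turn. The
standard clause is
\[
\begin{array}{l}
\forall E_1,E_2,E,V_2,V,d_1,d_2,d_3.\\
\qquad\con{eval}\,d_1\,E_1\,(\con{lam}\,E)\supset
      \con{eval}\,d_2\,E_2\,V_2\supset\con{eval}\,d_3\,(E\,V_2)\,V\supset{}\\
\qquad\con{eval}\,(\con{evApp}\,E_1\,E_2\,E\,V_2\,V\,d_1\,d_2\,d_3)\,
      (\con{app}\,E_1\,E_2)\,V .
\end{array}
\]

The saving in backchaining steps can be exponential. Take the natural numbers,
a type $\con{tree}$ with constructors $\con{leaf}$ and $\con{node}$, families
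$\con{full}:\con{nat}\ra\con{tree}\ra\Type$ and $\con{ok}:\con{nat}\ra\Type$
with one input each, and the declarations
\begin{align*}
f_0&:\con{full}\,z\,\con{leaf},\\
f_s&:\Pi n{:}\con{nat}.\,\Pi t{:}\con{tree}.\
      \con{full}\,n\,t\ra\con{full}\,(s\,n)\,(\con{node}\,t\,t),\\
g&:\Pi n{:}\con{nat}.\,\Pi t{:}\con{tree}.\ \con{full}\,n\,t\ra\con{ok}\,n .
\end{align*}
These are well moded, and the standard translation solves the query
$\con{ok}\,(s^N z)$ in $N+2$ backchaining steps. The variable $t$ of $g$ is not
strict, so the earlier translations keep its guard. Its only possible value is
the complete binary tree of depth $N$, and that guard alone takes $2^{N+1}-1$
steps.

\section{Conclusion and Future Work}

We have extended the correctness theorem of Snow, Baelde and Nadathur to a
translation that recovers typing from jointly injective occurrences and from
solved premises, and that admits unknowns in queries. The criterion is exact
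for plain variables in the all-input mode and for first-order declarations in
every mode. An exact criterion for all variables cannot be computed.

Both ingredients have precedents. For a single occurrence, separation is a
close relative of the conditions that define the deterministic patterns of
Yokoyama, Hu and Takeichi~\cite{yhT} and the functions-as-constructors fragment
of Libal and Miller~\cite{lm}; see also~\cite{nm}. Those conditions serve
matching and unification in the simply typed calculus. The comparison of
several terms position by position is familiar from
anti-unification~\cite{plotkin}. Modes were studied for LF by Rohwedder and
Pfenning~\cite{rp}, where they describe groundness. Smaus, Fages and
Deransart~\cite{sfd} used them to obtain subject reduction for first-order
logic programs with subtyping. The idea of drawing information both from the
expected type and from the types of other arguments appears in Reed's work on
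omitting subterms of LF objects~\cite{reed}, and was proposed for guards
in~\cite{sbn-red}. The contributions here are the reflection of typing along
jointly injective rows, the correctness theorem for plans, and the results of
Section~\ref{sec:limits}.

Our theorems concern derivability. We have not measured running times, and
Corollary~\ref{cor:open} describes ground answers without establishing the
operational correspondence with Twelf that is sought in~\cite{sn14}. It would
be useful to implement the standard translation and to choose modes
automatically. It also remains to determine how far Theorem~\ref{thm:horn}
extends to declarations with hypothetical premises.

\appendix

\section{Proofs of Auxiliary Results}

\subsection{Properties of the typing rules (Proposition~\ref{prop:basic})}
\label{app:basic}

(a) A derivation consults the context only for heads of subexpressions of its
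subject. Each such head is either free in the subject or declared during the
derivation. The same derivation therefore works in $\Gamma'$.

\medskip\noindent
(b) We use an outer induction on the largest size of the simple type of a
variable of $\Xi$, taken to be $0$ if $\Xi$ is empty, and an inner induction on
the derivation. All cases follow from the inner hypothesis and the composition
of substitutions, except that of \rn{app} with subject $x\,\vec M$ and
$(x:\Pi\vec z{:}\vec A.\,P)\in\Xi$. In that case write
$x\theta=\lambda\vec z.\,t$. The assumption on $x$, inversion and (a) give
\[
\Gamma,\Delta\theta,\vec z:\vec A\theta\vdash t:P\theta .
\]
The inner hypothesis gives
$\Gamma,\Delta\theta\vdash M_i\theta:A_i\theta[\vec M\theta/\vec z]$ for all
$i$. The simple types of $\vec z$ are smaller than that of $x$, so the outer
hypothesis yields
\[
\Gamma,\Delta\theta\vdash t[\vec M\theta/\vec z]:P\theta[\vec M\theta/\vec z].
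\]
This is the required judgment.

\medskip\noindent
(c) By validity, inversion and (a), the types $A_i$ and $P$ are well formed in
$\Gamma,\vec z:\vec A$. The premises of the rule allow us to apply (b) with
$[\vec M/\vec z]$.

\medskip\noindent
(d) Both claims are proved by induction on the simple type, using the fact that
substituting $\eta(w)$ for $w$ changes nothing. For the first, let
$A=\Pi\vec w{:}\vec E.\,Q$. The inductive hypothesis gives $\eta(w_i):E_i$ in
$\Gamma,\vec w:\vec E$, and we conclude by \rn{app} and \rn{abs}. For the
second, write $C=\Pi\vec w{:}\vec E.\,Q$ and
$T[\vec M/\vec z]=\Pi\vec w{:}\vec E'.\,Q'$. Inverting \rn{abs} and \rn{app}
gives $Q=Q'$ and $\Gamma,\vec w:\vec E\vdash\eta(w_i):E'_i$. The inductive
hypothesis then gives $E'_i=E_i$.

\subsection{Injectivity of a pair of morphisms (Proposition~\ref{prop:pcp})}
\label{app:pcp}

The modified Post correspondence problem is undecidable~\cite{hu}. It asks, for
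pairs $(u_i,v_i)$, $1\le i\le r$, of nonempty words over an alphabet $\Lambda$,
whether $u_1u_{i_1}\cdots u_{i_q}=v_1v_{i_1}\cdots v_{i_q}$ for some
$i_1,\ldots,i_q$. Take new characters $\triangleright$, $*$ and
$\triangleleft$. Let $\ell$ insert $*$ before each letter of a word, and let
$\rho$ insert it after each letter. Define
\[
\begin{array}{lll}
L_0={\triangleright}\,\ell(u_1), & L_i=\ell(u_i), & L_\infty={*}\,{\triangleleft},\\
R_0={\triangleright}\,{*}\,\rho(v_1),\quad & R_i=\rho(v_i),\quad
   & R_\infty={\triangleleft}.
\end{array}
\]
The source alphabet has two letters for each index $i\in\{0,\ldots,r,\infty\}$.
The morphism $g_1$ sends both to $i$, and $g_2$ sends one to $L_i$ and the
other to $R_i$. A solution of the correspondence problem gives
\[
L_0L_{i_1}\cdots L_{i_q}L_\infty=R_0R_{i_1}\cdots R_{i_q}R_\infty,
\]
and hence two distinct words with equal images.

Conversely, take two distinct words with equal images and cancel their common
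prefix. They have the same sequence of indices, and their common image $W$
under $g_2$ begins with both $L_i$ and $R_i$ for some $i$. Comparing first
characters shows that $i=0$. Let the two factorizations of $W$ begin with
$L_0L_{i_1}\cdots L_{i_q}$ and $R_0R_{j_1}\cdots R_{j_s}$, where the indices
after $0$ lie in $\{1,\ldots,r\}$ and $q$ and $s$ are maximal. Let $W_0$ be the
longest prefix of $W$ of the form ${\triangleright}\,\ell(w)$ with $w$ a word
over $\Lambda$.

In the first factorization, no factor that can come next begins with $*$
followed by a letter of $\Lambda$. Hence
$W_0={\triangleright}\,\ell(u_1u_{i_1}\cdots u_{i_q})$. In the second, no
factor that can come next begins with a letter of $\Lambda$. Hence
$W_0={\triangleright}\,\ell(v_1v_{j_1}\cdots v_{j_s})$, and $W_0$ is followed
in $W$ by $*$. The next factor in the first factorization must therefore be
$L_\infty$, and so the next one in the second is $R_\infty$. Since the index
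sequences agree, $(i_1,\ldots,i_q)=(j_1,\ldots,j_s)$. The two descriptions of
$W_0$ show that this sequence solves the correspondence problem.

\end{document}
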